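# Patching in the group algebra

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous donnons une preuve courte et élémentaire du théorème de Harbater et Poineau sur les groupes de Galois des corps de séries arithmétiques convergentes. Elle s'applique aussi au corps $k((T))(U)$.

**Abstract.** Let $A$ be the ring of integers of a number field. By a theorem of D. Harbater for $A=\mathbf Z$, and of J. Poineau in general, every finite group has a regular realization over the fraction field of the ring of series in $A[[T]]$ that converge on the open unit disc at all infinite places. We give a short proof, in which generators of the extension are obtained one coefficient at a time from the Chinese remainder theorem.

We then apply the same recursion to $A=k[U]$. This gives the regular realization of all finite groups over $k((T))(U)$, in any characteristic, without a GAGA theorem.

## Introduction

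The inverse Galois problem asks whether all finite groups occur as Galois groups over $\mathbf Q$. By Hilbert's irreducibility theorem, it would be enough to realize them over $\mathbf Q(T)$. This leads one to study fields of power series that are as close to $\mathbf Q(T)$ as possible.

Let $K$ be a number field and $A$ its ring of integers. Write $A_{1^-}[[T]]$ for the ring of series in $A[[T]]$ whose radius of convergence is at least $1$ under every embedding $K\to\mathbf C$. Our main purpose is to prove that *every finite group is the Galois group of an extension of $\operatorname{Frac}(A_{1^-}[[T]])$ in which $K$ is algebraically closed* (Theorem 2.5).

For $A=\mathbf Z$, this is due to D. Harbater (*cf.* [5], Corollary 3.8). J. Poineau proved the general case in [9], using the Berkovich line over $A$ and the Stein property of its open unit disc. The closest work to ours, and the most elementary proof we know of, is that of A. Fehm and E. Paran [1]. They also solve split embedding problems, which we do not consider. Their argument uses a Weierstrass division theorem, a computation of intersections of fraction fields, a factorization of $\mathrm{GL}_n$ over these fields, and cyclic extensions generated by convergent series. These are then fed into the algebraic patching formalism of D. Haran, M. Jarden and H. Völklein.

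The proof given here needs none of these steps, and is complete at the end of Section 2. In Section 1, we reduce the problem to finding a suitable unit $u$ of the group algebra $K[[T]][G]$. In Section 2, we construct $u$ by a single recursion. The conditions at the finite places determine each new coefficient only modulo $A$, so we may choose it in a fixed bounded set, and convergence follows. We only ever need polynomials in the coordinates of $u$ to converge, so neither $u^{-1}$ nor the local data have to be estimated.

Several ingredients are borrowed. Assembling a group from cyclic subgroups is Harbater's method. Placing Kummer extensions at primes whose completions already contain the required roots of unity comes from [9]. Bounding coefficients by subtracting integers appears in [3] and in [1], §2. The recursion is a formal version of Cartan's lemma (*cf.* [2], [6]), and matrices of local solutions are patched in a similar way in differential Galois theory (*cf.* [7]). Describing Galois extensions by units of the group algebra is classical (*cf.* [11], Chapter VI). Our contribution is to combine these ideas so that no patching theorem for modules or fields is required.

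In Section 3, we replace $A$ by $k[U]$. We recover Harbater's theorem over complete fields (*cf.* [4], and [2] for an elementary proof) and the other realization theorems of [9].

**Notation**

We fix a finite group $G$, with identity $e$. Let $R$ be a commutative ring. We write an element of $R[G]$ as $u=\sum_{h\in G}u_h\,h$ and call the $u_h$ its *coordinates*. Automorphisms of $R$ act on $R[G]$ through the coordinates. An element of $R[[T]][G]=R[G][[T]]$ that is congruent to $1$ modulo $T$ is invertible.

An *invariant* is a polynomial $f\in\mathbf Z[X_h : h\in G]$ that is unchanged by the substitution $X_h\mapsto X_{hg}$, for every $g\in G$. We write $f(u)$ for its value at the coordinates of $u$. Thus $f(ug)=f(u)$.

## 1. Patching strategy

We begin with a form of Lagrange's resolvent argument.

**Lemma 1.1.** *Let $K$ be a field, $F$ a subfield of $K((T))$, and $u$ an element of $K[[T]][G]$ with $u\equiv1 \bmod T$. Suppose that $f(u)\in F$ for every invariant $f$. Then the field $L=F(u_h : h\in G)$ equals $F(u_e)$ and is finite and Galois over $F$. Moreover, $\rho(\sigma)=u^{-1}\sigma(u)$ defines an injective homomorphism*
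$$\rho:\operatorname{Gal}(L/F)\to G.$$

*Proof.* For $g\in G$, put
$$P(S)=\prod_{h}(S-u_h),\qquad Q_g(S)=\sum_h u_{gh}\prod_{h'\ne h}(S-u_{h'}).$$
The coefficients of these polynomials are values of invariants, so they lie in $F$. For all $g,h\in G$, we have
$$Q_g(u_h)=u_{gh}\,P'(u_h).\tag{1}$$
Since $P'(u_e)=\prod_{h\neq e}(u_e-u_h)\equiv 1\bmod T$, the element $u_e$ is a simple root of $P$. By (1),
$$u_g=Q_g(u_e)/P'(u_e).\tag{2}$$
Hence $L=F(u_e)$ is separable over $F$. It is the splitting field of $P$, so it is Galois.

Let $\sigma\in\operatorname{Gal}(L/F)$. Then $\sigma(u_e)=u_h$ for some $h$. Applying $\sigma$ to (2) and using (1), we get $\sigma(u_g)=u_{gh}$ for all $g$. This says that $\sigma(u)=uh^{-1}$, so $\rho(\sigma)\in G$. The equality $\sigma\sigma'(u)=\sigma(u)\rho(\sigma')=u\rho(\sigma)\rho(\sigma')$ shows that $\rho$ is a homomorphism. It is injective because the coordinates of $u$ generate $L$. ∎

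We shall proceed in three steps.

1. For each generator $g$ of $G$, solve an equation $\sigma(y)=yg$ at a prime reserved for $g$.
2. Find one element $u$ that is, at each of these primes, a left multiple of $y$ by an integral element, and that is integral at all other primes.
3. Check that the invariants of $u$ lie in the base field.

## 2. The inverse Galois problem over a relative disc

In 2.1 and 2.2, $A$ may be any Dedekind domain, with fraction field $K$. For a maximal ideal $\mathfrak m$ of $A$, let $\hat A_{\mathfrak m}$ be the completion, $K_{\mathfrak m}$ its fraction field and $\pi_{\mathfrak m}$ a uniformizer. Put
$$\Lambda_{\mathfrak m}=\hat A_{\mathfrak m}[[T]][1/\pi_{\mathfrak m}]\subset K_{\mathfrak m}[[T]].$$
This is the ring of series with bounded denominators.

### 2.1. Local construction of cyclic extensions

The prime element $\pi_{\mathfrak m}$ of $\hat A_{\mathfrak m}[[T]]$ defines a discrete valuation $v$ on $\operatorname{Frac}(\Lambda_{\mathfrak m})$. Its value group is $\mathbf Z$, and
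$$v(T/\pi_{\mathfrak m})=v(1+T/\pi_{\mathfrak m})=-1.$$

**Definition 2.1.** Let $g\in G$. A *model of $g$ at $\mathfrak m$* consists of

i) a ring $B$ with $\Lambda_{\mathfrak m}\subset B\subset K_{\mathfrak m}[[T]]$;

ii) an automorphism $\sigma$ of $B$ whose fixed ring is $\Lambda_{\mathfrak m}$;

iii) an element $y\in B[G]$, with constant term $1$ as a series in $T$, such that $\sigma(y)=yg$.

**Lemma 2.2.** *Let $g\in G$ have order $n$. If $K_{\mathfrak m}$ contains a primitive $n$-th root of unity $\zeta$, then $g$ has a model at $\mathfrak m$.*

*Proof.* The hypothesis implies that $n$ is invertible in $K_{\mathfrak m}$. So there is $\omega\in1+TK_{\mathfrak m}[[T]]$ with
$$\omega^n=1+T/\pi_{\mathfrak m}.$$
Its inverse is a root of $S^n-(1+T/\pi_{\mathfrak m})^{-1}$, which is an Eisenstein polynomial for $v$. Hence $\omega$ has degree $n$ over $\operatorname{Frac}(\Lambda_{\mathfrak m})$, and $B=\Lambda_{\mathfrak m}[\omega]$ is free over $\Lambda_{\mathfrak m}$ with basis $1,\omega,\dots,\omega^{n-1}$. The $\Lambda_{\mathfrak m}$-automorphism $\sigma:\omega\mapsto\zeta\omega$ of $B$ therefore has fixed ring $\Lambda_{\mathfrak m}$.

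The elements $\varepsilon_j=\frac1n\sum_{i=0}^{n-1}\zeta^{-ij}g^i$ satisfy $\sum_{j=0}^{n-1}\varepsilon_j=1$ and $\varepsilon_jg=\zeta^j\varepsilon_j$. It follows that
$$y=\sum_{j=0}^{n-1}\omega^j\varepsilon_j$$
has constant term $1$ and satisfies $\sigma(y)=yg$. ∎

### 2.2. Patching and return to the base field

Let $g_1,\dots,g_t$ generate $G$. Suppose that they have models $(B_i,\sigma_i,y_i)$ at distinct maximal ideals $\mathfrak m_1,\dots,\mathfrak m_t$. Put $y_{\mathfrak m}=y_i$ if $\mathfrak m=\mathfrak m_i$, and $y_{\mathfrak m}=1$ for every other maximal ideal.

Fix a subset $\Delta$ of $K$ that contains $0$ and $1$ and satisfies $K=A+\Delta$.

**Lemma 2.3.** *There is $u\in K[[T]][G]$, with $u\equiv1\bmod T$, such that all coefficients of the series $u_h$ lie in $\Delta$ and*
$$u\,y_{\mathfrak m}^{-1}\in\hat A_{\mathfrak m}[[T]][G]\quad\text{for every }\mathfrak m.$$

*Proof.* We first check that the natural map
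$$\Delta\longrightarrow\bigoplus_{\mathfrak m}K_{\mathfrak m}/\hat A_{\mathfrak m}\tag{3}$$
is onto. Given $x_{\mathfrak m}\in K_{\mathfrak m}$, almost all zero, choose $a\in A\setminus\{0\}$ such that every $ax_{\mathfrak m}$ is integral. The Chinese remainder theorem gives $b\in A$ with $b\equiv ax_{\mathfrak m}\bmod a\hat A_{\mathfrak m}$ for all $\mathfrak m$. Any element of $\Delta$ congruent to $b/a$ modulo $A$ is then a preimage.

We now construct $u=\sum_{d\ge0}u^{(d)}T^d$, with $u^{(d)}\in K[G]$, starting from $u^{(0)}=1$. Since $y_{\mathfrak m}^{-1}$ has constant term $1$, the coefficient of $T^d$ in $uy_{\mathfrak m}^{-1}$ has the form
$$u^{(d)}+r_{\mathfrak m},$$
where $r_{\mathfrak m}\in K_{\mathfrak m}[G]$ depends only on $y_{\mathfrak m}$ and $u^{(0)},\dots,u^{(d-1)}$. Moreover, $r_{\mathfrak m}=0$ unless $\mathfrak m$ is one of the $\mathfrak m_i$. Since (3) is onto, we can choose the coordinates of $u^{(d)}$ in $\Delta$ so that $u^{(d)}+r_{\mathfrak m}\in\hat A_{\mathfrak m}[G]$ for every $\mathfrak m$. ∎

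**Proposition 2.4.** *Let $u$ be as in Lemma 2.3.*

*i) For every invariant $f$, there is $a\in A\setminus\{0\}$ such that $af(u)\in A[[T]]$.*

*ii) Let $F$ be a subfield of $\operatorname{Frac}(A[[T]])$ that contains $f(u)$ for every invariant $f$. Then the subfield $L=F(u_e)$ of $K((T))$ is Galois over $F$ with group $G$.*

*Proof.* Write $u=c_iy_i$ with $c_i\in\hat A_{\mathfrak m_i}[[T]][G]$. Then $u\in B_i[G]$. As $\sigma_i$ fixes $c_i$, we have
$$\sigma_i(u)=c_iy_ig_i=ug_i.\tag{4}$$

i) By (4), $\sigma_i(f(u))=f(ug_i)=f(u)$, so $f(u)\in\Lambda_{\mathfrak m_i}$. Thus the coefficients of $f(u)\in K[[T]]$ have bounded denominators at $\mathfrak m_1,\dots,\mathfrak m_t$. At every other maximal ideal they are integral, because those of $u$ are. It suffices to take a nonzero $a$ in a large power of $\mathfrak m_1\cdots\mathfrak m_t$.

ii) By Lemma 1.1, it remains to show that $\rho$ is onto. Inside $K_{\mathfrak m_i}((T))$, we have $F\subset\operatorname{Frac}(\Lambda_{\mathfrak m_i})$ and $L\subset\operatorname{Frac}(B_i)$. The extension of $\sigma_i$ to $\operatorname{Frac}(B_i)$ fixes $F$ and, by (4), permutes the coordinates of $u$. It therefore restricts to an element of $\operatorname{Gal}(L/F)$, whose image under $\rho$ is $g_i$. Since the $g_i$ generate $G$, the map $\rho$ is onto. ∎

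### 2.3. Conclusion

**Theorem 2.5** (Harbater, Poineau). *Let $A$ be the ring of integers of a number field $K$, and let $F=\operatorname{Frac}(A_{1^-}[[T]])$. For every finite group $G$, there is a Galois extension $L/F$ with group $G$ that is regular, in the sense that $K$ is algebraically closed in $L$.*

*Proof.* Choose generators $g_1,\dots,g_t$ of $G$, distinct prime numbers $p_1,\dots,p_t$ congruent to $1$ modulo $|G|$, and a maximal ideal $\mathfrak m_i$ above each $p_i$. The ring $\mathbf Z_{p_i}$ contains a primitive $(p_i-1)$-th root of unity, so Lemma 2.2 gives a model of $g_i$ at $\mathfrak m_i$.

Modulo $A$, every element of $K$ is a linear combination of a fixed $\mathbf Z$-basis of $A$ with coefficients in $[0,1)$. Hence, for $C\ge1$ large enough, we may take
$$\Delta=\{x\in K : |\tau(x)|\le C\text{ for every embedding }\tau:K\to\mathbf C\}.$$

Let $u$ be given by Lemma 2.3. Under every $\tau$, the series $u_h$ have bounded coefficients, so they converge on the open unit disc. The same is then true of $f(u)$, for every invariant $f$. By Proposition 2.4 i), we have $af(u)\in A_{1^-}[[T]]$ for some nonzero $a\in A$, and so $f(u)\in F$.

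By Proposition 2.4 ii), $L=F(u_e)$ is Galois over $F$ with group $G$. Finally, $K$ is algebraically closed in $K((T))$, which contains $L$. ∎

**Remark 2.6.** The proof gives a little more. The coefficient of $T^d$ in a product of $s$ series with bounded coefficients is $O(d^{s-1})$. So the theorem holds for every subfield $F$ of $\operatorname{Frac}(A[[T]])$ that contains the series in $A[[T]]$ whose coefficients grow at most polynomially at all infinite places. The same series $u_e$ generates the extension for all these fields.

## 3. The inverse Galois problem over a relative line

Let $k$ be any field. We now take $A=k[U]$ and $K=k(U)$. The results of 2.2 apply unchanged, once we have enough models.

### 3.1. Local construction of cyclic extensions

**Lemma 3.1.** *Every element $g\in G$ of prime power order $n$ has a model at infinitely many maximal ideals of $k[U]$.*

*Proof.* As in [9], there are two cases.

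*Kummer extensions.* Suppose that $n$ is invertible in $k$, and let $\Phi_n$ be the $n$-th cyclotomic polynomial. Given irreducible polynomials $P_1,\dots,P_s$, let $\mathfrak m$ be generated by an irreducible factor of $\Phi_n(UP_1\cdots P_s)$. Since $\Phi_n(0)=\pm1$, this ideal contains none of the $P_j$. Its residue field contains a primitive $n$-th root of unity, which lifts to $\hat A_{\mathfrak m}$ by Hensel's lemma. Lemma 2.2 therefore applies to infinitely many $\mathfrak m$.

*Artin–Schreier–Witt extensions.* Suppose that $k$ has characteristic $p$ and that $n=p^r$. Let $\mathfrak m$ be any maximal ideal. We use the following classical fact (*cf.* [12]), in which $\varphi$ is the Frobenius on Witt vectors of length $r$.

> Let $E$ be a field of characteristic $p$, and let $a=(a_0,\dots,a_{r-1})\in W_r(E)$, where $a_0$ is not of the form $x^p-x$ with $x\in E$. If a vector $w$ over an extension of $E$ satisfies $\varphi(w)=w+a$, then $E(w_0,\dots,w_{r-1})/E$ is cyclic of degree $p^r$, and its group has a generator $\sigma$ with $\sigma(w)=w+1$.

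Take $E=\operatorname{Frac}(\Lambda_{\mathfrak m})$ and $a=(T/\pi_{\mathfrak m},0,\dots,0)$. The hypothesis holds because $v(a_0)=-1$, whereas a negative value of $v(x^p-x)$ is divisible by $p$. In components, the equation $\varphi(w)=w+a$ reads
$$w_i^p-w_i=R_i(T/\pi_{\mathfrak m},w_0,\dots,w_{i-1})\qquad(0\le i<r),$$
where the $R_i$ are polynomials over $\mathbf F_p$ without constant term. By Hensel's lemma, these equations can be solved successively in $TK_{\mathfrak m}[[T]]$.

They also show that $B=\Lambda_{\mathfrak m}[w_0,\dots,w_{r-1}]$ is integral over $\Lambda_{\mathfrak m}$. The components of $w\pm1$ lie in $B$, so $\sigma$ induces an automorphism of $B$. Its fixed ring is $B\cap E$. This equals $\Lambda_{\mathfrak m}$, which is a localization of a regular local ring and hence integrally closed.

Finally, put
$$z=\prod_{i=0}^{r-1}\bigl(1-w_i^{p-1}\bigr),\qquad y=\sum_{j\in\mathbf Z/n\mathbf Z}\sigma^j(z)\,g^{-j}.$$
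Then $\sigma(y)=yg$. Modulo $T$, the vector $\sigma^j(w)=w+j$ reduces to $j\in W_r(\mathbf F_p)=\mathbf Z/n\mathbf Z$. So the constant term of $\sigma^j(z)$ is $1$ if $j=0$, and $0$ otherwise. Hence $y$ has constant term $1$. ∎

### 3.2. Conclusion and consequences

We identify $k[[T]][U]$ with the ring of series in $k[U][[T]]$ whose coefficients have bounded degree. We say that $G$ is *regular over* a field $k'$ if it is the group of a Galois extension of $k'(U)$ that is a regular extension of $k'$.

**Theorem 3.2.** *Let $F$ be a field with*
$$k((T))(U)\subset F\subset\operatorname{Frac}(k[U][[T]]).$$
*Every finite group $G$ is the group of a Galois extension $L/F$ such that $k(U)$ and $k((T))$ are both algebraically closed in $L$. In particular, $G$ is regular over $k((T))$.*

*Proof.* Choose generators of $G$ of prime power order. By Lemma 3.1, they have models at distinct maximal ideals. Let $\Delta$ be the ring of rational functions in $U$ of degree at most $0$. Euclidean division gives $K=A+\Delta$. Let $u$ be given by Lemma 2.3.

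Let $f$ be an invariant. Since $\Delta$ is a ring, $f(u)\in\Delta[[T]]$. With $a$ as in Proposition 2.4 i), the coefficients of $af(u)$ are therefore polynomials of degree at most $\deg a$. Thus $af(u)\in k[[T]][U]$, and $f(u)\in F$. Proposition 2.4 ii) gives an extension $L\subset k(U)((T))$ of $F$ with group $G$.

The field $k(U)$ is algebraically closed in $k(U)((T))$. Let $E$ be a finite extension of $k((T))$ inside $k(U)((T))$. For the $T$-adic valuation, its ramification index is $1$. Its residue field is a finite extension of $k$ inside $k(U)$, hence equals $k$. Since $k((T))$ is complete and discretely valued, $E=k((T))$.

For the last assertion, take $F=k((T))(U)$. Then $L$ is also separable over $k((T))$, hence regular over it. ∎

The ring $k_{+\infty,1^-}[[U,T]]$ of [9], §3, lies between $k[[T]][U]$ and $k[U][[T]]$, so the theorem covers its fraction field.

The passage to other base fields is the usual specialization argument. A field $k$ is *large* if it is existentially closed in $k((T))$. Fields that are complete for a nontrivial absolute value are large (*cf.* [10]).

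**Corollary 3.3** (Harbater, Pop). *Every finite group is regular over any field that contains a large field.*

*Proof.* If $k$ is existentially closed in $k'$, then a group that is regular over $k'$ is regular over $k$ (*cf.* [8], Theorem 3.1). Taking $k'=k((T))$ and using Theorem 3.2 settles the case of a large field. Regular realizations are preserved by extension of the constants. ∎

**Remark 3.4.** The corollary applies to the fields $\operatorname{Frac}(\mathscr O(B))$ of [9], §2, where $B$ is a subset of a $k$-analytic space. If $k$ is nontrivially valued, it is itself a large subfield. Otherwise, the hypotheses made there provide a nonzero function $\alpha$ with $|\alpha|<1$ on $B$, and $T\mapsto\alpha$ embeds $k((T))$ in $\operatorname{Frac}(\mathscr O(B))$.

## References

[1] A. Fehm and E. Paran, *Split embedding problems over the open arithmetic disc*, Trans. Amer. Math. Soc. 366 (2014); arXiv:1208.1044.

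[2] D. Haran and H. Völklein, *Galois groups over complete valued fields*, Israel J. Math. 93 (1996).

[3] D. Harbater, *Convergent arithmetic power series*, Amer. J. Math. 106 (1984).

[4] D. Harbater, *Galois coverings of the arithmetic line*, in Lecture Notes in Math. 1240, Springer, 1987.

[5] D. Harbater, *Galois covers of an arithmetic surface*, Amer. J. Math. 110 (1988).

[6] D. Harbater and J. Hartmann, *Patching over fields*, Israel J. Math. 176 (2010); arXiv:0710.1392.

[7] D. Harbater, J. Hartmann and A. Maier, *Differential Galois groups over Laurent series fields*, arXiv:1501.06884.

[8] J. Koenigsmann, *The regular inverse Galois problem over non-large fields*, J. Eur. Math. Soc. 6 (2004).

[9] J. Poineau, *Raccord sur les espaces de Berkovich*, Algebra Number Theory 4 (2010); arXiv:0809.3656.

[10] F. Pop, *Embedding problems over large fields*, Ann. of Math. 144 (1996).

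[11] J.-P. Serre, *Groupes algébriques et corps de classes*, Hermann, 1959.

[12] E. Witt, *Zyklische Körper und Algebren der Charakteristik $p$ vom Grad $p^n$*, J. reine angew. Math. 176 (1937).
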